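\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=2pt,itemsep=0pt}
\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}
\newtheorem*{organisation*}{Organisation}
\newtheorem*{notation*}{Notation}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\overline{\mathbb{F}}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inndiag}{\mathrm{Inndiag}}
\newcommand{\Alt}{\mathrm{Alt}}
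\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\case}[2]{\par\smallskip\noindent\emph{\textbf{#1.} #2}\par\nopagebreak}

\title{Totally deranged elements and supersoluble subgroups\\ of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An element or subgroup of a finite group is \emph{totally deranged} if it fixes no point in any faithful primitive action. Harper showed that an almost simple group can only have a totally deranged element when its socle is $\Sp_4(2^f)$ or $\POm^+_{2^l}(q)$. We extend this from cyclic to supersoluble subgroups, and from almost simple groups to all finite groups: a finite group has a totally deranged supersoluble subgroup if and only if it has a totally deranged element, and we determine when this happens. No larger class closed under subgroups and quotients can replace the supersoluble groups. We also determine the totally deranged elements of almost simple groups exactly. This corrects the existing list, in particular by adding new infinite families, and it leads to a corrected description of the invariable generating sets $\{x,x^a\}$ of finite simple groups.
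\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{derangement} is a permutation without fixed points. Jordan \cite{Jordan} proved that finite transitive groups of degree at least two always contain one, and \cite{Survey} surveys the large literature that has grown from this. Harper \cite{Harper} called an element of a finite group $G$ \emph{totally deranged} if it is a derangement in all faithful primitive actions of $G$ simultaneously. We use the same term for a subgroup that has no fixed point in any of these actions, that is, for a subgroup lying in no core-free maximal subgroup of $G$.

For a simple group $T$ of Lie type, let $D=\<\Inndiag(T),\p\>$ be the group generated by its inner, diagonal and field automorphisms. Let $\E$ consist of the following simple groups, where $q=p^f$ and $p$ is prime:
\[
\Sp_{2m}(q)\ \ (m=2,\ p=2,\ f\geq 2),\qquad \POm^+_{2m}(q)\ \ (m\geq 4 \text{ a power of } 2).
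\]
By \cite[Theorem~1]{Harper}, an almost simple group $G$ with socle $T$ has a totally deranged element precisely when $T\in\E$ and $G\not\leq D$. In the remaining almost simple groups, then, every cyclic subgroup fixes a point in some faithful primitive action. One may ask how far the word ``cyclic'' can be weakened. There is an early obstruction.

\begin{example*}
The core-free maximal subgroups of $\PGL_2(7)$ are $7{:}6$, $D_{12}$ and $D_{16}$. So $\PGL_2(7)$ has no totally deranged element, but its subgroups $\Alt_4$ are totally deranged.
\end{example*}

Now $\Alt_4$ is the smallest group that is not supersoluble. Our first theorem shows that supersoluble subgroups never behave in this way. It also removes the hypothesis that $G$ is almost simple.

\begin{mainthm}\label{thm:groups}
For a nontrivial finite group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has no totally deranged element;
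\item $G$ has no totally deranged supersoluble subgroup;
\item $G$ is almost simple, with socle $T$ say, and either $T\notin\E$ or $G\leq D$.
\end{enumerate}
\end{mainthm}

This is best possible: the supersoluble groups form the largest class closed under subgroups and quotients that can appear in (ii) (see Section~\ref{ss:sharp}).

Our second theorem identifies the totally deranged elements themselves. Let $T\in\E$, and let $X$ be the corresponding adjoint algebraic group. A subgroup $Z\leq T$ of odd prime order is \emph{chiral} if some $\Aut(T)$-conjugate of it is generated by the image of an isometry of the natural module having $m$ distinct eigenvalues, each of multiplicity two. Then $C_X(Z)$ is a Levi subgroup with $m/2$ simple factors $A_1$, and we call its $X$-class the \emph{type} of $Z$. There are three types if $m=4$ and two otherwise, and $\Aut(T)/D$ acts on them as the full symmetric group.

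Suppose that $x\in\Aut(T)$ and $Z\leq\<x\>$ is chiral. Since $x$ fixes the type of $Z$, either $x\in D$, or $m=4$ and $x^2\in D$. We attach three numbers to $x$ and $Z$:
\begin{itemize}
\item $e$ is the order of the field automorphism involved in $x$, and we write $q=q_0^e$;
\item $d$ is the odd part of the order of $x^e$;
\item $n$ is the order of the automorphism of $C_X(Z)'$ induced by $x^e$, where we regard $x^e$ as an automorphism of the algebraic group $X$.
\end{itemize}

\begin{mainthm}\label{thm:elements}
Let $G$ be almost simple with socle $T$, and let $x\in G$. Then $x$ is totally deranged if and only if $T\in\E$ and $\<x\>$ contains a chiral subgroup $Z$ for which all of the following hold.
\begin{enumerate}
\item The type of $Z$ is not fixed by $G$, and $|Z|$ divides $q_0^{m/2}+1$.
\item One of the following is true:
\begin{enumerate}[{\rm(a)}]
\item $e$ is odd, $x\in D$, $n>2$ and $n$ divides $p(q_0^{m/2}-1)$;
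\item $e$ is odd, $x\notin D$ (so $m=4$) and $n\neq4$;
\item $e$ is even, $m=2$ and $n=2$.
\end{enumerate}
\item Let $k$ be an odd prime divisor of $f$. If $k\mid e$, then $k\mid d$ and $k\nmid p(q_0^m-1)/d$. If $k\nmid e$, then $d\nmid p(q_0^{m/k}-1)$.
\item If $T=\POm_8^+(p)$ with $p$ odd, then $x$ normalises no maximal subgroup $\Omega_8^+(2)$ of $T$ whose $T$-class is $G$-invariant.
\end{enumerate}
\end{mainthm}

Condition (iv) only concerns elements of order at most $30$. Indeed, if (i) holds and (iv) fails, then $x$ lies in the centraliser $C_5\times\Sym_5$ of $Z$ in $\Aut(\Omega_8^+(2))$.

\begin{remark*}
Theorem~\ref{thm:elements} confirms Harper's list of groups, but it differs from the list of elements in \cite[Theorem~2]{Harper} (we refer to the version of 26 March 2024). That list requires $x\in D$, $e$ odd and $|x^e|\nmid 2(q_0^{m/2}+1)$. None of these conditions is necessary, and the families (ii)(b) and (ii)(c) are new. Here are small examples, with $G=\Aut(T)$.
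\begin{enumerate}[(a)]
\item For $T=\Omega_8^+(2)$, both theorems say that the elements of order $15$ are totally deranged. Hence so are their square roots of order $30$, which lie outside $D$.
\item For $T=\Sp_4(4)$, the elements of order $12$ in $T\p$ are totally deranged, and $e=2$.
\item For $T=\POm_8^+(3)$, the elements of $T$ of order $20=2(q^2+1)$ are totally deranged.
\end{enumerate}
In the other direction, conditions on element orders are not sufficient. For instance, one class of elements of order $15$ in $G=\Or_8^+(2)$ meets the maximal subgroup $2\times\Sp_6(2)$. The exception (iv) is also new.
\end{remark*}

Recall that $\{x_1,x_2\}$ \emph{invariably generates} $T$ if $\<x_1,x_2^t\>=T$ for all $t\in T$. Garzoni \cite{Garzoni} asked whether this can happen for a simple group with $x_2$ the image of $x_1$ under an automorphism, and Harper showed that it can. The next result is the corrected form of \cite[Theorem~3]{Harper}. Both the list of elements changes and an exception appears.

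\begin{mainthm}\label{thm:invariable}
Let $T$ be a nonabelian finite simple group, $x\in T$ and $a\in\Aut(T)$. Then $\{x,x^a\}$ invariably generates $T$ if and only if $x$ is totally deranged in $\<T,a\>$ and it is not the case that $T=\POm_8^+(p)$ for an odd prime $p$ and $|x|=15$.
\end{mainthm}

Let us describe the proofs, which do not rely on the classification in \cite{Harper}. A subgroup of an almost simple group fails to be totally deranged as soon as it lies in \emph{some} proper supplement to the socle. We construct supplements by the Frattini argument, so we never need to show that a subgroup is maximal. To handle outer automorphisms we lift them to the algebraic group. For a cyclic subgroup this amounts to Shintani descent, which is the main tool of \cite{Harper}, and our treatment of subfield subgroups is modelled on \cite[Section~2.3]{Harper}.

To show that the listed elements are totally deranged, we observe that a supplement containing $Z$ has noncyclic Sylow $|Z|$-subgroups. This leaves very few maximal subgroups to consider. The irreducible subgroups containing the elements that arise at this point are studied in much greater generality in \cite{GNPZ}.

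\begin{organisation*}
After the preliminaries in Section~\ref{s:prelims}, we treat supersoluble subgroups in Section~\ref{s:super} and elements in Section~\ref{s:elements}, which ends with the proofs of Theorems~\ref{thm:groups} and~\ref{thm:elements}. Section~\ref{s:apps} contains the proof of Theorem~\ref{thm:invariable} and shows that Theorem~\ref{thm:groups} is sharp.
\end{organisation*}

\begin{notation*}
We mostly follow \cite{GLS,KL}. We write $\SO(V)$ for $\Or(V)^\circ$ in every characteristic, $F(K)$ for the Fitting subgroup of $K$, and $y_k$ for the $k$-part of an element or integer $y$. A \emph{line} is a $1$-dimensional subspace. The Tits group counts as sporadic, and $\Alt_6$ as $\PSL_2(9)$.
\end{notation*}

\section{Preliminaries}\label{s:prelims}

Let $G$ be almost simple with socle $T$. A \emph{supplement} is a subgroup $H\leq G$ with $HT=G$. A subgroup is totally deranged if and only if it lies in no proper supplement. In particular, a totally deranged subgroup of $G$ is totally deranged in $\Aut(T)$.

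\subsection{Groups of Lie type}

Let $X$ be a simple adjoint algebraic group over $\FF_p$, with standard Frobenius map $\p$ and group $\Gamma$ of standard graph automorphisms. Put $\Sigma=\Gamma\times\<\p\>$, except that $\Sigma=\<\rho\>$ with $\rho^2=\p$ when $(X,p)$ is $(B_2,2)$, $(F_4,2)$ or $(G_2,3)$. We work in the abstract group $X\Sigma=X\rtimes\Sigma$.

Let $T=O^{p'}(X_\s)$ be simple, where $\s\in\Sigma$ is a Steinberg endomorphism. Then $X_\s=\Inndiag(T)$, and $\Aut(T)=C_{X\Sigma}(\s)/\<\s\>$ by \cite[Theorem~2.5.4]{GLS}. For $B\leq\Aut(T)$, let $\widetilde B$ be the preimage of $B$ in $C_{X\Sigma}(\s)$. It is generated by the finite normal subgroup $\widetilde B\cap X\Gamma$ and one Steinberg endomorphism. The subgroup $D$ is normal in $\Aut(T)$, and it is proper only for
\begin{equation}\label{eq:list}
A_l(q)\ (l\geq2),\quad D_m(q),\quad E_6(q),\quad B_2(2^f),\quad F_4(2^f),\quad G_2(3^f).
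\end{equation}
It then has index $2$, except that $\Aut(T)/D\cong\Sym_3$ for $D_4(q)$.

We use the following standard facts freely (see \cite{MT}). Here $\psi$ is a Steinberg endomorphism of a connected reductive group.
\begin{itemize}
\item (Lang--Steinberg) There are $\psi$-stable Borel subgroups, and each contains a $\psi$-stable maximal torus. For $j>0$ the coset $X\p^j$ is a single $X$-class. A bijective $p^j$-semilinear map of a finite-dimensional $\FF_p$-space fixes a basis.
\item (Borel--Tits) A finite $p$-subgroup $U$ canonically determines a parabolic subgroup $P(U)$ whose unipotent radical contains $U$. Hence a $\psi$-stable finite $p$-subgroup lies in a $\psi$-stable Borel subgroup.
\item A $\psi$-fixed element with semisimple part $s$ lies in a $\psi$-stable Borel subgroup of the connected centraliser of $s$.
\end{itemize}
An element of $X\Sigma$ normalising a maximal torus permutes the root subgroups, and we say that it \emph{acts on the roots}. Elements of $X\<\p\>$ act as elements of the Weyl group $W$.

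\subsection{Admissible subgroups}

Call a proper $\s$-stable subgroup $Y$ of $X$ \emph{admissible} if it is parabolic, or connected reductive of maximal rank. Call it \emph{$G$-admissible} if, in addition, its $T$-class is invariant under $\widetilde G$.

\begin{lemma}\label{lem:frattini}
If $B\leq G$ and $\widetilde B$ normalises a $G$-admissible subgroup $Y$, then $B$ is not totally deranged.
\end{lemma}

\begin{proof}
By the Frattini argument, $N_{\widetilde G}(Y)/\<\s\>$ is a supplement, and it contains $B$. Suppose that $T$ normalises $Y$. Since $T\not\leq Y$, we have $T\cap Y=1$. So $Y_\s$ has no element of order $p$, and $Y$ is a torus. Then $T$ embeds in $W$. This is impossible, as $|W|\leq2^N<|T|$, where $N$ is the number of positive roots.
\end{proof}

We have $X_\s=TS_\s$ for every $\s$-stable maximal torus $S$, so the $X_\s$-class of an admissible subgroup $Y$ is a $T$-class. If $Y$ is parabolic, then this class is determined by the corresponding set of nodes of the Dynkin diagram. If $Y$ is reductive, then choose a $\s$-stable maximal torus of $Y$, let $\Psi$ be the root system of $Y$, and let $w$ be the action of $\s$ on the roots. The class of $Y$ is then determined by the $W$-class of the pair $(\Psi,W(\Psi)w)$; see \cite{Carter}. Since $\p$ acts trivially on these data,
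\begin{equation}\label{eq:D}
\text{every admissible subgroup is $D$-admissible.}
\end{equation}

\subsection{Orthogonal groups}

Let $T=\POm^+_{2m}(q)$ with $m\geq4$, let $\s=\p^f$, and let $V=\FF_p^{2m}$ be the natural module. The group $(\Or(V)\rtimes\<\p\>)/\<-1\>$ is $X\Sigma$ if $m\geq5$, and has index $3$ in $X\Sigma$ if $m=4$. We let its elements act semilinearly on $V$, up to sign. An \emph{even decomposition} is an orthogonal decomposition $V=V_1\perp\dots\perp V_k$ into nonzero nondegenerate subspaces of even dimension.

\begin{lemma}\label{lem:decomp}
Let $m\geq5$, let $B$ be totally deranged and write $A=\widetilde B$.
\begin{enumerate}
\item Every nonzero $A$-invariant totally singular subspace has dimension $m$.
\item If $A$ permutes the $k$ summands of an even decomposition, then $k$ is a power of $2$, the element $\s$ induces a $k$-cycle, and $A$ induces the group generated by this cycle.
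\end{enumerate}
\end{lemma}

\begin{proof}
The stabiliser of a smaller $\s$-stable totally singular subspace is $\Aut(T)$-admissible, which gives (i).

For (ii), let $k\geq2$, and suppose that $\s$ has an orbit of odd length $l$ on the summands. Choose a nonsingular $\s^l$-fixed vector $v$ in a member of this orbit. The product of the reflections in $v,v\s,\dots,v\s^{l-1}$ lies outside $\SO(V)$, commutes with $\s$ and normalises $\prod_i\SO(V_i)$. By \eqref{eq:D}, the image of this subgroup in $X$ is $\Aut(T)$-admissible, contradicting Lemma~\ref{lem:frattini}.

So $\s$ has no odd orbit on any $A$-invariant even decomposition with at least two summands. Since $\s$ is central in $A$, summing over the orbits of $\s$, or of $\s^l$ for an odd prime $l$, gives further invariant decompositions. It follows that $\s$ is transitive and that $k$ is a power of $2$. Finally, a $k$-cycle generates its own centraliser in $\Sym_k$.
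\end{proof}

\section{Totally deranged supersoluble subgroups}\label{s:super}

In this section $G$ is almost simple with socle $T$, and $B\leq G$ is supersoluble. If $T$ is of Lie type, then we write $A=\widetilde B$. This is a central extension of $B$ by $\<\s\>$, so it is also supersoluble.

Recall that a supersoluble group has nilpotent derived subgroup, and that each of its nontrivial finite normal subgroups contains a normal subgroup of prime order. In a finite supersoluble group $K$, the elements of odd order form a subgroup, and $F(K)$ is the intersection of the centralisers of the factors below $F(K)$ in a chief series through $F(K)$.

\subsection{Alternating and sporadic groups}

\begin{proposition}\label{prop:alt}
If $T$ is alternating or sporadic, then $B$ is not totally deranged.
\end{proposition}

\begin{proof}
Here $|G:T|\leq2$, and we may assume that $B\leq T<G$, since otherwise $B$ is itself a proper supplement. Let $G=\Sym_N$. If $B$ is primitive, then its normal subgroup of prime order is transitive, so $N$ is prime and $B\leq\AGL_1(N)$. Otherwise $B$ lies in the stabiliser of a subset or of a partition. Each of these overgroups is a proper supplement.

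If $T$ is sporadic, then the \textsc{Atlas} \cite{ATLAS} shows that every $T$-class of subgroups of prime order in $T$ is $G$-invariant. Now $B$ normalises such a subgroup, and the Frattini argument applies.
\end{proof}

\subsection{Most groups of Lie type}

\begin{proposition}\label{prop:generic}
Let $T$ be of Lie type, and assume that $BD\neq\Aut(T)$ if $T=D_4(q)$. Then $A$ normalises an admissible subgroup. If $G\leq BD$, or if $X$ has type $A_l$ or $E_6$, then $B$ is not totally deranged.
\end{proposition}

\begin{proof}
If $A\cap X\neq1$, then $A$ normalises a subgroup $\<z\>\leq X$ of prime order. Take $Y=C_X(z)^\circ$ if $z$ is semisimple and $Y=P(\<z\>)$ otherwise.

If $A\cap X=1$, then $A$ embeds in $\Sigma$, so $A=\<\psi\>\times\<t\>$, where $\psi$ is a Steinberg endomorphism and $|t|\leq3$. If $|t|\in\{1,p\}$, then $t$ normalises a $\psi$-stable Borel subgroup $Y$, because the number of these is prime to $p$. Otherwise $C_X(t)^\circ$ is a nontrivial reductive group, and we let $Y$ be the centraliser in $X$ of one of its $\psi$-stable maximal tori.

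In each case $Y$ is admissible and normalised by $A$, so it is $BD$-admissible by \eqref{eq:D}. It remains to see that $Y$ is $\Aut(T)$-admissible when $T$ is $A_l(q)$ or $E_6(q)$. The graph automorphism acts on the roots as $-w_0$, where $w_0$ is the longest element of $W$. Hence it fixes the $W$-class of every pair $(\Psi,W(\Psi)w)$. It also fixes every unipotent class of $X$. For $A_l$ this is clear from the Jordan form, and for $E_6$ the classes are distinguished by the dimension and rank of their centralisers \cite[Table~22.1.3]{LS}. So it fixes the class of $P(\<z\>)$, as well as that of a Borel subgroup.
\end{proof}

\subsection{\boldmath The groups $G_2(3^f)$ and $F_4(2^f)$}

By Proposition~\ref{prop:generic}, for these groups we may assume that $B\leq D$. Thus $A=A_0\<\psi\>$, where $A_0=A\cap X$ and $\psi\in X\p^j$ for some $j>0$.

\begin{proposition}\label{prop:g2}
If $T=G_2(3^f)$, then $B$ is not totally deranged.
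\end{proposition}

\begin{proof}
The following $\s$-stable subgroups are $\Aut(T)$-admissible: Borel subgroups, subgroups $A_1\tilde A_1$, and maximal tori on whose roots $\s$ acts as a rotation.

Suppose that $A$ normalises a subgroup $\<z\>\leq A_0$ of prime order other than $3$. If $C_X(z)$ is not a torus, then its root system $\Psi$ is $A_1$, $\tilde A_1$ or $A_1\tilde A_1$, and $A$ normalises the subgroup $A_1\tilde A_1$ with root system $\Psi\cup\Psi^\perp$. If $C_X(z)$ is a torus, then we may assume that $\s$ acts as the reflection in a root $\alpha$. Then $A$ preserves $\{\pm\alpha\}$, and again it normalises a subgroup $A_1\tilde A_1$.

Otherwise $U=F(A_0)$ is a $3$-group, so $A'\leq U$ and $A_0/U$ is an elementary abelian $2$-group. If $U=1$, then $A=\<\psi\>$ normalises a Borel subgroup. So we may assume that $P=P(U)$ is a maximal parabolic subgroup. The image of $A_0$ in $P/R_u(P)\cong\GL_2$ is an elementary abelian $2$-subgroup of the group $\GL_2(3^j)$ of fixed points of $\psi$. It is diagonalisable over $\F_{3^j}$, so $A$ normalises a Borel subgroup.
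\end{proof}

\begin{proposition}\label{prop:f4}
If $T=F_4(2^f)$, then $B$ is not totally deranged.
\end{proposition}

\begin{proof}
The following $\s$-stable subgroups are $\Aut(T)$-admissible:
\begin{itemize}
\item parabolic subgroups whose Levi factor has nodes $\emptyset$, $\{1,4\}$ or $\{2,3\}$;
\item subgroups $A_2\tilde A_2$ and $B_2B_2$ (in each case there is one $W$-class of root systems $\Psi$, and $|N_W(\Psi):W(\Psi)|=2$);
\item maximal tori on whose roots $\s$ acts as a power of a Coxeter element.
\end{itemize}
Suppose that $A$ normalises none of these. Let $Y$ be minimal among the Levi subgroups normalised by $A$, allowing $Y=X$, and let $\Psi$ be its root system. The connected centraliser of an element of odd prime order in $Y/Z(Y)$ is a proper Levi subgroup, unless $Y=X$ and it is $A_2\tilde A_2$. By minimality, the inner automorphisms of $Y/Z(Y)$ induced by $A$ therefore form a $2$-group. In particular $Y\neq X$, as otherwise $A$ would normalise a Borel subgroup.

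\case{Case 1}{$\Psi$ is $B_3$ or $C_3$.}
Here $A_0$ induces a $2$-group of inner automorphisms on $Y'$, so $A_0\leq B_1C_X(Y')$ for a $\psi$-stable Borel subgroup $B_1$ of $Y'$. A $\psi$-stable maximal torus of $B_1$ is split. A generic dominant cocharacter of this torus defines a $\psi$-stable parabolic subgroup of $X$ that contains $B_1C_X(Y')$ and whose Levi factor has a single node. It lies in a unique parabolic subgroup whose Levi factor has nodes $\{1,4\}$ or $\{2,3\}$, a contradiction.

\case{Case 2}{$\Psi$ is any other system of rank at least two.}
If $\Psi$ has a component $\Psi_1$ of type $A_2$, $\tilde A_2$ or $B_2$, then $A$ normalises the subgroup $A_2\tilde A_2$ or $B_2B_2$ with root system $\Psi_1\cup\Psi_1^\perp$. Otherwise $\Psi=A_1\tilde A_1$. The long roots of $\Psi\cup\Psi^\perp$ then span a plane, and the roots in this plane and its orthogonal complement form a system $B_2B_2$ containing $\Psi$. The corresponding subgroup is normalised by $A$.

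\case{Case 3}{$\Psi$ has rank at most one.}
Let $R\leq W$ be the preimage of the image of $A$ in $N_W(\Psi)/W(\Psi)$. As $|W(\Psi)|\leq2$, the group $R$ is supersoluble, so it has a normal Sylow $3$-subgroup $R_3$.

If $R_3=1$, then $R$ lies in a Sylow $2$-subgroup of $W$. This is the stabiliser of a system $B_2B_2$, and its only reflections are those of $B_2B_2$. So $\Psi\subseteq B_2B_2$, and $A$ normalises this subgroup.

A Sylow $3$-subgroup of $W$ has order $9$, and contains exactly one subgroup generated by a Coxeter element of a subsystem $A_2$, and exactly one for $\tilde A_2$. If $R_3$ contains one of these, then $R$ preserves the associated system $A_2\tilde A_2$. This contains $\Psi$, since $R_3$ fixes every root in $\Psi$, and again we have a contradiction.

Hence $|R_3|=3$ and $R_3$ fixes no nonzero vector, so $\Psi=\emptyset$. The action $w$ of $\s$ lies in $C_W(R_3)\cong C_3\times\SL_2(3)$, and its $3$-part lies in $R_3$. Thus $w\in R_3\times Q_8$. The elements of order $12$ in this group are Coxeter elements, so $w$ is a power of one. This is the final contradiction.
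\end{proof}

\subsection{\boldmath The groups $D_m(q)$}

\begin{proposition}\label{prop:dm}
If $T=\POm^+_{2m}(q)$ with $m\geq5$ and $B$ is totally deranged, then $m$ is a power of $2$.
\end{proposition}

\begin{proof}
Let $\hA$ be the preimage of $A$ in $\Or(V)\rtimes\<\p\>$, which is supersoluble. Let $K$ be the subgroup of elements of odd order in $\hA\cap\Or(V)$. Write $F(K)=U\times C$, where $U=O_p(K)$.

\case{Step 1}{$C$ is cyclic and central in $K$, and $\hA$ induces a $2$-group on the set of eigenspaces of $C$.}
Let $C_1$ be maximal among the abelian subgroups of $C$ that are normal in $\hA$. By supersolubility, $C_C(C_1)=C_1$. The sums $V_\chi+V_{\chi^{-1}}$ of eigenspaces of $C_1$ form an invariant even decomposition. By Lemma~\ref{lem:decomp}(ii), $\hA$ induces a $2$-group on the eigenspaces. So $K$ preserves each of them and centralises $C_1$, whence $C=C_1$. Moreover, $\s$ centralises $C$ and is transitive on the summands, so all the characters $\chi$ that occur have the same kernel. Thus $C$ is cyclic.

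\case{Step 2}{$K/U=C\times S$, where $S$ is central in $\hA/U$ and has exponent dividing $p-1$.}
By Step~1, $K/F(K)$ acts faithfully on the chief factors in $U$, which have order $p$. So it is abelian of exponent dividing $p-1$, and it is trivial if $U=1$. Hence $K/U$ is nilpotent. Since $\hA'$ is nilpotent, it lies in $O_2(\hA)\times U\times C$. Thus $\hA$ centralises $K/F(K)$ and induces an abelian group on $K/U$.

Let $K_l$ and $C_l$ be the Sylow $l$-subgroups of $K/U$ and $C$. It suffices to find an $\hA$-invariant complement to $C_l$ in $K_l$. We may assume that $1\neq C_l\neq K_l$, so $l\mid p-1$ and $U\neq1$. An element $c\in C$ of order $l$ has its eigenvalues in $\F_p$. By Lemma~\ref{lem:decomp}(ii), it has just two eigenspaces $V^+$ and $V^-$, which are totally singular and dual to each other. Now $0<\dim C_{V^+}(U)<m$, so by Lemma~\ref{lem:decomp}(i) some $g\in\hA$ interchanges $V^+$ and $V^-$. Then $g$ inverts $c$.

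The $2$-part of the automorphism of $K_l$ induced by $g$ therefore inverts $C_l$ and centralises $K_l/C_l$. Its fixed subgroup is a complement to $C_l$, and this is invariant because $\hA$ induces an abelian group.

\case{Step 3}{Every minimal nonzero $\hA$-invariant subspace $M$ has dimension a power of $2$.}
The group $U$ acts trivially on $M$, so $M$ is a sum of eigenspaces of $K$. By Steps~1 and~2, $\hA$ induces a $2$-group on the set of these eigenspaces.

Write $\hA=(\hA\cap\Or(V))\<\psi\>$. By supersolubility, $\psi$ induces an automorphism of $2$-power order on the $2$-group $(\hA\cap\Or(V))/K$. So for large $a$, the subgroup $H=K\<\psi^{2^a}\>$ is normal of $2$-power index in $\hA$ and preserves each eigenspace. By the Lang--Steinberg theorem, the minimal $H$-invariant subspaces of $M$ are lines. On passing to a subgroup of index two, a minimal invariant subspace either stays minimal or splits into two minimal ones of equal dimension. The claim follows.

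\case{Step 4}{Conclusion.}
Suppose that $m$ is not a power of $2$. By Step~3 and Lemma~\ref{lem:decomp}, $M$ is neither totally singular nor nondegenerate of even dimension. By minimality and Step~3, every such $M$ is therefore a nonsingular line. If $p=2$, then $T$ is transitive on the $\s$-stable nonsingular lines, so the stabiliser of $M$ is a proper supplement containing $B$. If $p$ is odd, then $M^\perp$ contains a second invariant nonsingular line, and their sum is an invariant nondegenerate $2$-space, contrary to Lemma~\ref{lem:decomp}(ii).
\end{proof}

In view of \eqref{eq:list}, Propositions~\ref{prop:alt}--\ref{prop:dm} give the following.

\begin{proposition}\label{prop:super}
If $G$ has a totally deranged supersoluble subgroup, then $T\in\E$ and $G\not\leq D$.
\end{proposition}

\section{Totally deranged elements}\label{s:elements}

Until Section~\ref{ss:proofs}, let $T\in\E$, let $\s=\p^f$ and let $V=\FF_p^{2m}$ be the natural module. Let $x\in G$, and let $A$ be the preimage of $\<x\>$ in $C_{X\Sigma}(\s)$, which is abelian.

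\subsection{Uniform tori and chiral subgroups}

We begin with the constraints imposed by triality. Let $m=4$. The classes of $W$ are determined by their characteristic polynomials, except that $(t^2-1)^2$ and $t^4-1$ each belong to three classes, which are permuted by triality. The classes for $t^4-1$ consist of the positive $4$-cycles and the elements with one negative $2$-cycle and two $1$-cycles. There is one class of subsystems $\Psi_0=A_1^4$, and every root lies in exactly one of them. The group $N_W(\Psi_0)/W(\Psi_0)$ is a Klein four-group acting regularly on the four components, and triality permutes its involutions transitively.

\begin{lemma}\label{lem:d4}
Let $m=4$ and let $x$ be totally deranged. Then $x^2\in D$. After conjugating $x$ in $\Aut(T)$ so that $A$ acts on $V$, the following hold.
\begin{enumerate}
\item $A$ stabilises no totally singular $2$-space. In particular, it normalises no root subgroup.
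\item If $A$ normalises a subgroup $A_1^4$, then $\s$ fixes none of its four factors.
\item If $A$ normalises a maximal torus, then $\s$ acts on its roots with characteristic polynomial $t^4-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabiliser of a $\s$-stable totally singular $2$-space is $\Aut(T)$-admissible. So is a subgroup $A_1^4$ with $\s$-stable factors, and so is a $\s$-stable maximal torus whose polynomial is neither $(t^2-1)^2$ nor $t^4-1$. If $\s$ has polynomial $(t^2-1)^2$, then the roots in its two eigenspaces form an $A$-invariant system $A_1^4$ with $\s$-stable components. So (i)--(iii) follow from Lemma~\ref{lem:frattini}, and it remains to prove that $x^2\in D$.

Suppose that $Dx$ has order $3$. By Proposition~\ref{prop:generic}, $A$ normalises an admissible subgroup $Y$, whose class is then invariant under triality. If $Y$ is parabolic or a torus, then it is $\Aut(T)$-admissible. Otherwise its root system $\Psi$ is not $A_3$, as triality permutes the three classes of these. If $\Psi=A_2$, then $Y$ is $\Aut(T)$-admissible, because there is one class of such systems and $|N_W(\Psi):W(\Psi)|=2$. In the remaining cases, $A$ normalises the unique subgroup $A_1^4$ containing $Y$. The class of this subgroup is invariant under triality, so $\s$ fixes its factors. Each case contradicts Lemma~\ref{lem:frattini}.
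\end{proof}

For any $m$, call a $\s$-stable maximal torus \emph{uniform} if $\s^{m/2}$ acts on its roots as $1$ or $-1$.

\begin{lemma}\label{lem:uniform}
If $A$ normalises a uniform torus, then $x$ is not totally deranged.
\end{lemma}

\begin{proof}
For $m=2$ the torus is $\Aut(T)$-admissible, and for $m=4$ we use Lemma~\ref{lem:d4}(iii). For $m\geq8$, the element $\s$ is intransitive on the $m$ pairs of opposite weight spaces, and Lemma~\ref{lem:decomp}(ii) applies.
\end{proof}

By Proposition~\ref{prop:generic} and Lemma~\ref{lem:d4}, we may assume from now on that $x\in D$, or that $m=4$ and $x^2\in D$. Let $e$ and $q_0$ be as in the introduction, and put $j=f/e$ and $Q_0=q_0^{m/2}$. Note that $4\nmid Q_0+1$.

Replacing $x$ by another generator of $\<x\>$, we can lift it to $\tilde x\in X\Gamma\p^j$. Then $y=\tilde x^e\s^{-1}\in X\Gamma$ is the automorphism of $X$ that extends $x^e$. If $y\in X$, put $\psi=\tilde x$ and $i=-1$. If $y\notin X$, then $e$ is odd, and we put $\psi=\tilde xy^{-1}$ and $i=e-1$. In both cases
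\begin{equation}\label{eq:A}
A=\<\psi\>\times\<y\>,\qquad \s=\psi^ey^i,\qquad i\equiv-1\pmod e,\qquad i\text{ is even if }y\notin X.
\end{equation}
Moreover, $\psi\in X\p^j$ unless $x\notin D$ and $e$ is even.

Chiral subgroups of $X$ are defined as for $T$, with $X\Sigma$ in place of $\Aut(T)$. When $m=4$, those of one type have a $4$-dimensional fixed space on $V$, and the others fix no nonzero vector. In the next lemma $j$ may be any positive integer, with $q_0=p^j$.

\begin{lemma}\label{lem:chiral}
Let $\psi\in X\p^j$, and let $r$ be an odd prime dividing $Q_0+1$.
\begin{enumerate}
\item $X_\psi$ has exactly one class of chiral subgroups of order $r$ of each type.
\item Let $Z$ be one of them, and let $Y=C_X(Z)$. Then $\psi$ permutes the $m/2$ simple factors of $Y$ cyclically, and $\psi^{m/2}$ acts on the torus $Z(Y)$ as $t\mapsto t^{-Q_0}$. The group $Z_0=Z(Y)_\psi$ is cyclic of order $Q_0+1$.
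\item Let $H$ be the centraliser of $\psi$ and $Z$ in $X\Gamma$. Then $Z_0$ is central in $H$, and $H/Z_0$ is $\PGL_2(Q_0)$ if $m\neq4$ and $\PGL_2(q_0^2)\<\theta\>$ if $m=4$, where $\theta$ is the involutory field automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying an element of $\Sigma$, we may assume that $Z=\<z\>$, where $z$ has $m$ eigenvalues of multiplicity two. As $q_0$ has order $m$ modulo $r$, these are $\zeta,\zeta^{q_0},\dots,\zeta^{q_0^{m-1}}$ for a primitive $r$th root of unity $\zeta$. Such elements exist in any maximal torus on whose roots $\psi$ acts as a positive $m$-cycle. Two subgroups of the same type have generators with the same eigenvalues, so they are conjugate in $X$. They are conjugate in $X_\psi$ because $Y$, the image of $\GL_2^{m/2}$, is connected. This proves (i).

The map $\psi$ permutes the $m$ eigenspaces cyclically, and $\psi^{m/2}$ sends each to its dual. This gives (ii), and also $Y_\psi/Z_0=\PGL_2(Q_0)$. If $m\neq4$, then $H=Y_\psi$. If $m=4$, then we may instead take $z$ to have a $4$-dimensional fixed space $V_0$, which has minus type with respect to $\psi$. Its centraliser in $\Or(V)$ is the direct product of a torus and $\Or(V_0)$, and (iii) follows.
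\end{proof}

We need one instance of Shintani descent (see \cite[Section~2.2]{Harper}).
\begin{itemize}
\item[(S)] There is a bijection $b\mapsto\beta$ from the $\PGL_2(q_0^2)$-classes in $\PGL_2(q_0^2)\theta$ to the classes of $\PGL_2(q_0)$, such that $\beta$ is conjugate to $b^2$ over $\FF_p$ and $C_{\PGL_2(q_0^2)}(b)\cong C_{\PGL_2(q_0)}(\beta)$.
\end{itemize}

\subsection{Finding a chiral subgroup}

The aim of this section is to show that a totally deranged element satisfies the following hypothesis.
\begin{itemize}
\item[(H)] $\<x\>$ contains a chiral subgroup $Z$ whose order $r$ divides $Q_0+1$, and $e$ is odd if $m\geq4$.
\end{itemize}

\begin{lemma}\label{lem:swap}
Let $m\geq4$, let $e$ be odd and let $x$ be totally deranged. Suppose that $A$ normalises a maximal torus $S$, on whose roots $\psi$ acts as an element $w$ that is a positive $m$-cycle, up to triality if $m=4$. Suppose also that $y^2$ fixes every root and that $y$ fixes those negated by $w^{m/2}$. Then {\rm(H)} holds.
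\end{lemma}

\begin{proof}
The roots negated by $w^{m/2}$ form a system $A_1^{m/2}$, whose components $\psi$ permutes cyclically. Let $L$ be the corresponding semisimple subgroup. On $L$, the element $y$ induces an element $a$ of a nonsplit torus of $(L/Z(L))_\psi=\PGL_2(Q_0)$.

If $a^2=1$, then $a$ also normalises a split torus of $\PGL_2(Q_0)$. Let $S_1$ be the corresponding maximal torus of $L$. Then $A$ normalises the maximal torus $S_1C_S(L)^\circ$ of $X$, and both $\psi^{m/2}$ and $y^2$ fix its roots. Since $m/2$ is even, this torus is uniform, contradicting Lemma~\ref{lem:uniform}.

So $|y|$ is divisible by an odd prime $r$ dividing $Q_0+1$. The subgroup of order $r$ in $\<y\>$ lies in $S_\psi$, and is therefore chiral.
\end{proof}

\begin{proposition}\label{prop:H}
If $x$ is totally deranged, then {\rm(H)} holds.
\end{proposition}

\begin{proof}
Let $y=su$ be the Jordan decomposition. If $y\in X$, then let $Y=C_X(s)^\circ$, and let $B_Y$ be a $\psi$-stable Borel subgroup of $Y$ containing $y$. Both are normalised by $A$.

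\case{Case 1}{$m=2$.}
The $\s$-stable Borel subgroups are $\Aut(T)$-admissible, as are the maximal tori on whose roots $\s$ acts as a rotation. So either $Y$ has one pair of roots $\pm\alpha$, or $Y$ is a torus and $\s$ acts as the reflection in a root $\alpha$. In both cases, $\pm\alpha$ and the roots orthogonal to them define a subgroup $\SL_2\times\SL_2$, with $\psi$-stable factors, that contains $y$. Write $y=(y',y'')\in\SL_2(q_0)^2$.

If neither coordinate has nontrivial order dividing $q_0+1$, then $y$ lies in a $\psi$-stable Borel subgroup of $\SL_2\times\SL_2$, and hence in one of $X$. If both do, then $y$ lies in a maximal torus on whose roots $\psi$ acts as $-1$, and this is uniform. So exactly one does, and a suitable power of $y$ generates a chiral subgroup in that factor.

\case{Case 2}{$m\geq8$.}
Here $y\in X$. The eigenspaces of $s$ give an $A$-invariant even decomposition $V=V_1\perp\dots\perp V_k$. The group $Y$ is the image of a product of groups $Y_l$, each of which is either $\SO(V_l)$ with $\dim V_l\geq4$, or the general linear group on a maximal totally singular subspace of $V_l$. Since $y$ fixes each $V_l$, Lemma~\ref{lem:decomp}(ii) shows that $\psi$ is transitive on the summands, and that $e$ is odd if $k>1$. If $k=m$, then $Y$ is a torus and Lemma~\ref{lem:swap} applies.

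Let $k<m$. Then $B_Y$ stabilises exactly one singular line in each $V_l$ in the orthogonal case, and exactly two in the linear case. These lines are mutually perpendicular, so by Lemma~\ref{lem:decomp}(i) every $\psi$-orbit on them has length $m$. Hence $k=m/2$, $Y_l=\GL_2$, and $\psi$ permutes the $m$ eigenspaces of $s$ cyclically. It follows that $s^{Q_0+1}=1$. Also $s^2\neq1$, as $s$ has more than two eigenvalues. So $\<s\>$ has a subgroup of odd prime order dividing $Q_0+1$, and this is chiral.

\case{Case 3}{$m=4$.}
We show that either Lemma~\ref{lem:swap} applies or, up to triality, the following holds.
\begin{itemize}
\item[$(*)$] $e$ is odd, and $A$ stabilises a nondegenerate $4$-space $V_0$ and a singular line in it. Moreover, $y$ lifts to an isometry that commutes with $\psi$ and induces an element of $\SO(V_0^\perp)$.
\end{itemize}
Let us first see that $(*)$ implies (H). By Lemma~\ref{lem:d4}(ii), $\s$ interchanges the two factors of $\SO(V_0^\perp)$. Hence so does $\psi$, and $y$ induces on $V_0^\perp$ an element of $\<-1\>\times\PSL_2(q_0^2)$. By Lemma~\ref{lem:d4}(i), this element fixes no $\psi$-stable singular line, so its order has an odd prime divisor $r$ dividing $q_0^2+1$. The subgroup of order $r$ in $\<y\>$ fixes a $\psi$-stable line of $V_0$, so it is trivial on $V_0$ and is chiral.

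\case{Case 3a}{$y\in X$.}
Suppose first that $Y$ is a torus, and let $\psi$ act on its roots as $w$. By Lemma~\ref{lem:d4}(iii), $w^e$ has polynomial $t^4-1$, so it induces an odd permutation on the four pairs of opposite weights. Hence $e$ is odd and $w\in W$. As $W$ has no element of order $12$, we have $w=(w^e)^{\pm1}$, and Lemma~\ref{lem:swap} applies.

Now suppose that $Y$ is not a torus. If $\psi$ fixed a simple factor of $Y$, then $A$ would normalise the highest root subgroup of that factor with respect to $B_Y$. So $\psi$ fixes no factor. Thus all factors have type $A_1$, and $Y$ lies in a unique subgroup $A_1^4$. By Lemma~\ref{lem:d4}(ii), $Y$ has two or four factors.

If there are four, then $Y$ is the image of $\SO(V_0)\times\SO(V_0^\perp)$ for a $4$-space $V_0$. The two singular lines fixed by $B_Y$ then span a subspace that contradicts Lemma~\ref{lem:d4}(i). So there are two, and they are interchanged by $\psi^e$. Then $e$ is odd and $x\in D$. After applying triality we have $Y'=\SO(V_0)$ for a $4$-space $V_0$. One lift of $y$ is unipotent on $V_0$, and this lift commutes with $\psi$. Thus $(*)$ holds.

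\case{Case 3b}{$y\notin X$.}
Here $e$ is odd. Lift $y$ to $\Or(V)$, so that $y^\psi=\pm y$, and let $V_0$ be the sum of its generalised eigenspaces for $\pm1$. This is a nondegenerate $A$-invariant subspace of even dimension. The centraliser $C$ of $s$ in $\Or(V_0^\perp)$ is a product of general linear groups, so $y$ induces an element of $\SO(V_0^\perp)$. Hence $V_0\neq0$, and for odd $p$ both eigenspaces of $s$ on $V_0$ have odd dimension.

Suppose that $\dim V_0\geq6$. If $p=2$, then $V_0$ has an odd number of $\psi$-stable totally singular $2$-spaces, and $y$ fixes one of them. If $p$ is odd, then $u$ lies in a $\psi$-stable Borel subgroup of the connected centraliser of $s$. This fixes a unique totally singular $2$-space in an eigenspace of dimension at least $5$, or a unique singular line in each of two eigenspaces of dimension $3$. In all cases we contradict Lemma~\ref{lem:d4}(i).

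If $\dim V_0=4$, then the same arguments give an $A$-invariant singular line in $V_0$. For odd $p$ the two eigenspaces have dimensions $1$ and $3$, so $y^\psi=y$. Thus $(*)$ holds.

Finally let $\dim V_0=2$. If $C$ is not a torus, then it has a unique factor $\GL_2$ or $\GL_3$. A $\psi$-stable Borel subgroup of $C$ containing $y|_{V_0^\perp}$ fixes one line in each of the two corresponding eigenspaces, and their span contradicts Lemma~\ref{lem:d4}(i). So $\SO(V_0)\times C$ gives a maximal torus normalised by $A$, on whose roots $y$ acts by changing the sign of one coordinate. Let $\psi$ act as $w$. Since $i$ is even, $\s$ acts as $w^e$, and as in Case~3a, $w$ has polynomial $t^4-1$. As $w$ preserves $V_0$, it has a negative $2$-cycle on two of the other coordinates. So $y$ fixes the roots negated by $w^2$, and Lemma~\ref{lem:swap} applies.
\end{proof}

\subsection{Tori and subfields}

Assume (H). Then $\psi\in X\p^j$, and we use the notation of Lemma~\ref{lem:chiral}. Let $b$ be the image of $y$ in $H/Z_0$, so that $n=|b|$. We now interpret conditions (ii) and (iii) of Theorem~\ref{thm:elements}.

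\begin{lemma}\label{lem:ii}
Condition {\rm(ii)} holds if and only if $A$ normalises no uniform torus containing $Z$.
\end{lemma}

\begin{proof}
The maximal tori containing $Z$ are those of $Y$. The ones normalised by $A$ correspond to the maximal tori of $\PGL_2$ that are defined over $\F_{Q_0}$ and normalised by $b$. On the roots of $Y$, the map $\psi^{m/2}$ acts as $\varepsilon$, where $\varepsilon=1$ for a split torus and $\varepsilon=-1$ for a nonsplit one.

Let $m=2$. If $y$ acts on the roots of $Y$ as $\eta=\pm1$, then the torus is uniform if and only if $\varepsilon^e\eta=(-1)^e$. If $n\mid q_0+1$, then we can take $(\varepsilon,\eta)=(-1,1)$. If $1\neq n\mid q_0-1$, then necessarily $(\varepsilon,\eta)=(1,1)$, which is uniform exactly when $e$ is even. If $n=2$, then $\eta=-1$ and both values of $\varepsilon$ occur, so there is a uniform torus exactly when $e$ is odd. This agrees with (ii).

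Let $m\geq4$. Now $y$ centralises $Z(Y)$, and it acts on the roots of $Y$ with order dividing $2$ if $y\in X$ and dividing $4$ otherwise. By \eqref{eq:A}, $y^{im/2}$ acts trivially on the roots. As $e$ is odd, the torus is uniform if and only if $\varepsilon=-1$.

An element $b\in\PGL_2(Q_0)$ normalises a nonsplit torus if and only if $n\leq2$ or $n\mid Q_0+1$, which is the negation of (ii)(a). Suppose that $b\in\PGL_2(q_0^2)\theta$. The normaliser $C_{q_0^2+1}{:}C_4$ of a nonsplit torus meets this coset in elements of order $4$, and it meets every coset of $\PSL_2(q_0^2)$ contained in it. By (S), the elements of order $4$ in $\PGL_2(q_0^2)\theta$ form exactly $(2,p-1)$ classes. So the normaliser meets all of these, and $b$ normalises a nonsplit torus if and only if $n=4$.
\end{proof}

\begin{lemma}\label{lem:iii}
Assume {\rm(ii)}, and let $k$ be an odd prime dividing $f$. Then {\rm(iii)} fails for $k$ if and only if $A$ centralises some $\s_1\in X\p^{f/k}$ with $\s_1^k=\s$.
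\end{lemma}

\begin{proof}
Let $\pi$ be the set of odd primes dividing $Q_0+1$. By (ii) and (S), the centraliser of $b$ in $H/Z_0$ is a $\pi'$-group. In particular, $y_\pi\in Z_0$. By Lemma~\ref{lem:chiral}, $d$ divides $p(q_0^m-1)$.

\case{Case 1}{$k$ divides $e$.}
Writing $\s_1=\psi^{e/k}h$, we see that $\s_1$ exists if and only if $y^i$ is a $k$th power in $C_{X_\psi}(y)$. Since $k\nmid i$, this happens if and only if $y_k$ is a $k$th power there. This is so if $k\nmid d$, so let $k\mid d$. If $k=p$, then $H$ has no element of order $p^2$, so $y_k$ is not a $k$th power, and (iii) holds for $k$.

If $k\neq p$, then it suffices to show that the Sylow $k$-subgroups of $C_{X_\psi}(y)$ are cyclic of order $(q_0^m-1)_k$. For $k\in\pi$ this follows from the first paragraph. For $k\mid Q_0-1$, the element $y_k$ lies in a unique Sylow $k$-subgroup of $H$, which is cyclic of the required order. On it $y$ induces an automorphism of order at most $2$ that fixes $y_k\neq1$, and so is trivial.

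\case{Case 2}{$k$ does not divide $e$.}
Here $k\mid j$. Put $q_1=q_0^{1/k}$ and $Q_1=q_1^{m/2}$. If $\s_1$ exists, then $\<\s_1,\psi\>$ contains an element $\psi_1\in X\p^{j/k}$, and this commutes with $y$. Considering the eigenvalues of a generator of $Z$, we see that $q_1$ is a power of $q_0$ modulo $r$, so $r\mid Q_1+1$. Lemma~\ref{lem:chiral}, applied to $\psi_1$, now shows that $d\mid p(q_1^m-1)$.

Conversely, suppose that $d\mid p(q_1^m-1)$. Then $q_1$ has order $m$ modulo $r$, so $r\mid Q_1+1$. Replacing $\psi$ by $\psi y^c$, where $c$ is even and $ec\equiv i\pmod k$, we may assume that $\s=\psi^ey^{kl}$ with $y^l\in X$. It suffices to find $\psi_1\in X\p^{j/k}$ that commutes with $y$ and satisfies $\psi_1^k=\psi$, for then we can take $\s_1=\psi_1^ey^l$.

By the Lang--Steinberg theorem, $\psi$ has a $k$th root $\psi_1\in X\p^{j/k}$. By Lemma~\ref{lem:chiral}(i), we can conjugate it in $X_\psi$ so that it centralises $Z$. Then $H_1=C_H(\psi_1)$ meets $Z_0$ in its subgroup of order $Q_1+1$. Its image in $H/Z_0$ is the subfield subgroup $\PGL_2(Q_1)$, extended by $\theta$ if $m=4$.

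We claim that $b$ is conjugate into this image. Since $k$ is odd and $m$ is a power of $2$, an element of $\PGL_2(t^k)$ is conjugate into $\PGL_2(t)$ whenever the odd part of its order divides $p(t^m-1)$. Taking $t=Q_1$ proves the claim when $y\in X$. When $y\notin X$, taking $t=q_1$ shows that the element $\beta$ in (S) is conjugate into $\PGL_2(q_1)$. By (S) for $q_1$, there is $b_1\in\PGL_2(q_1^2)\theta$ such that $b_1^2$ and $b^2$ are conjugate over $\FF_p$. As $n\neq4$, the element $\beta$ is not an involution, so its class in $\PGL_2(q_0)$ is determined by its class over $\FF_p$. Hence $b_1$ is conjugate to $b$, as claimed.

Conjugating $\psi_1$ in $Y_\psi$, we may therefore assume that $y\in H_1Z_0$. The index of $H_1\cap Z_0$ in $Z_0$ is a $\pi$-number, so $y_{\pi'}\in H_1$. Finally, $y_\pi\in Z_0$ has order dividing $(Q_0+1,Q_1^2-1)=Q_1+1$. So $y\in H_1$.
\end{proof}

Let us relate this to subfield subgroups. For odd $k$, the elements $\s_1\in X\p^{f/k}$ with $\s_1^k=\s$ form a single $X_\s$-class. This is a single $T$-class, since $X_\s=TX_{\s_1}$. An element of $\widetilde G$ normalises $O^{p'}(X_{\s_1})$ if and only if it centralises $\s_1$, because this subgroup has trivial centraliser in $X$. Therefore the normalisers in $G$ of subfield subgroups of odd prime degree are proper supplements, and, given (H) and (ii),
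\begin{equation}\label{eq:subfield}
\text{(iii) holds if and only if $x$ lies in none of these normalisers.}
\end{equation}

\subsection{Maximal overgroups}

\begin{proposition}\label{prop:over}
Assume that $m\geq4$ or $G=T$. Let $x_1,x_2\in G$ satisfy {\rm(H)} and {\rm(ii)} with respect to chiral subgroups $Z_1$ and $Z_2$ of the same order $r$ but different types. Let $M$ be a core-free maximal subgroup of $G$ containing $x_1$ and $x_2$. Then either $M$ is the normaliser of a subfield subgroup of odd prime degree, or $T=\POm_8^+(p)$ with $p$ odd and $M\cap T=\Omega_8^+(2)$.
\end{proposition}

\begin{proof}
Since $e$ is odd, $q$ has order $m$ modulo $r$. The subgroups $Z_1$ and $Z_2$ are not conjugate in $T$, so the Sylow $r$-subgroups of $M\cap T$ are noncyclic. Suppose that $M$ is not as in the conclusion. We claim that, up to $\Aut(T)$-conjugacy, one of the following holds:
\begin{enumerate}[(1)]
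\item $M$ has type $\Sp_2(q)\wr\Sym_2$ (for $m=2$) or $\Or_m^-(q)\wr\Sym_2$ (for $m\geq4$);
\item $m=4$ and $M$ is the normaliser of a torus of order $(q^2+1)^2$;
\item $m\geq8$ and $M$ has type $\Or_m^+(q^2)$.
\end{enumerate}
For $m\leq4$ this can be read off from the complete lists of maximal subgroups in \cite[Tables~8.14 and~8.50]{BHR}, the second of which is due to Kleidman \cite{Kleidman}.

Let $m\geq8$, so that $r\geq17$ and $2m\leq2r-2$. A Sylow $r$-subgroup of $T$ is abelian of rank two. So $M\cap T$ contains a subgroup $E=\<g\>\times\<g'\>\cong C_r^2$, where $\F_q^{2m}=U\perp U'$, the element $g$ is irreducible on the $m$-space $U$ and trivial on $U'$, and conversely for $g'$. The only proper nonzero $E$-submodules are $U$ and $U'$, and both have minus type.

We note that $g$ is not a tensor product $h_1\otimes h_2$ of maps of dimension at least two. Indeed, if $h_1$ had a repeated eigenvalue, then $h_2$ would be scalar, since $1$ is the only repeated eigenvalue of $g$. But then $g$ would have no simple eigenvalue. So $h_1$ and $h_2$ have no repeated eigenvalues, and the multiplicities for $g$ are at most $\sqrt{2m}<m$, which is false.

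By Aschbacher's theorem \cite{Aschbacher}, $M$ is one of the geometric subgroups in \cite[Table~3.5.E]{KL} or belongs to the class $\mathcal S$.

\case{Case 1}{$M$ is geometric.}
The submodule structure of $E$ rules out $\mathcal C_1$. In $\mathcal C_2$, either $E$ fixes each summand, giving (1), or there are at least $r>m$ summands. In the latter case $M$ has type $\Or_1(q)\wr\Sym_{2m}$, which has cyclic Sylow $r$-subgroups as $2m<2r$. In $\mathcal C_3$ we obtain (3), as $\GU_m(q)$ has cyclic Sylow $r$-subgroups. The remark on tensor products rules out $\mathcal C_4$ and $\mathcal C_7$, where there are fewer than $r$ factors. Subfield subgroups of degree two have cyclic Sylow $r$-subgroups, since $q^{1/2}$ has order $2m$ modulo $r$.

In $\mathcal C_6$, we have $2m=2^l$ and $E$ embeds in $\Or^+_{2l}(2)$, so $2$ has order at most $l$ modulo $r$. Then $r<2m$, so $r=2^{l-1}+1$. But now this order is $2l-2>l$.

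\case{Case 2}{$M\in\mathcal S$.}
Let $S$ be the socle of $M$. Then $S$ is not sporadic, as $r^2$ divides $|\Aut(S)|$. Suppose that $S=\Alt_N$. Then $N\geq2r\geq2m+2$. By \cite[Proposition~5.3.5]{KL}, $V$ is the fully deleted permutation module, $N=2r=2m+2$ and $p=2$. But for $N\equiv2\pmod4$ this module has no invariant quadratic form \cite[p.~187]{KL}.

Next let $S$ be of Lie type over $\F_t$ with $p\nmid t$. Let $l$ be its untwisted rank, or its twisted rank if it is a Suzuki or Ree group. The Landazuri--Seitz bounds \cite[Theorem~5.3.9]{KL} give $2m\geq(t^l-1)/2$, so $t^l<4r$. (For the finitely many exceptions to these bounds, $r^2\nmid|\Aut(S)|$.) Hence $r$ divides neither $|\Out(S)|$ nor the order of the Weyl group. Also $r\nmid t$, since otherwise $S=\PSL_2(r)$. As the Sylow $r$-subgroups of $S$ are noncyclic, $r$ divides a cyclotomic factor that occurs at least twice in the order formula for $S$. Such a factor is at most $2t^{l/2}$. Thus $r^2\leq4t^l<16r$, a contradiction.

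Finally let $S$ be of Lie type over $\F_t$ with $p\mid t$. Then $r\nmid|\Inndiag(S):S|$, since otherwise $S$ would have $r$-rank at least $r-2$. If $V$ were invariant under a field automorphism of $S$ of order $r$, then $2m\geq2^r$ by Steinberg's tensor product theorem. So $E\leq S$, and hence $V$ is tensor indecomposable. By \cite[Proposition~5.4.6 and Remark~5.4.7]{KL}, $q\in\{t,t^2,t^3\}$. The order $\delta$ of $t$ modulo $r$ is therefore a multiple of $m$.

If $S$ is exceptional, then the order formulae force $S=E_8(t)$ and $\delta=m=8$, which is impossible in dimension $16$. If $S$ is classical, then its natural module has dimension at least $2\delta\geq2m$, because $E$ has at least two Galois orbits of nontrivial characters on it. By \cite[Proposition~5.4.11]{KL}, $V$ is then quasiequivalent to the natural module, so $S=T$. This contradiction proves the claim.

\smallskip
It remains to eliminate (1)--(3). In (2), $x_1$ normalises a uniform torus containing $Z_1$, contrary to Lemma~\ref{lem:ii}. In (1) and (3), $\widetilde M$ preserves a decomposition $V=V_1\perp V_2$ into $m$-spaces, which $\s$ fixes in (1) and interchanges in (3). Let $J$ be the connected stabiliser of this decomposition in $X$, and let $Z\in\{Z_1,Z_2\}$, so $Z\leq J$.

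If a generator of $Z$ has $m$ distinct eigenvalues on each summand, then $C_J(Z)^\circ$ is a uniform torus, again contradicting Lemma~\ref{lem:ii}. In (1), it follows that $Z$ is trivial on one summand. So $m\leq4$, and $Z_1$ and $Z_2$ have the same type, a contradiction.

In (3), the eigenvalues on $V_1$ are permuted by $\lambda\mapsto\lambda^{q^2}$, so each eigenspace of $Z$ must lie in $V_1$ or $V_2$. The type of $Z$ is determined by the family containing those maximal totally singular subspaces that are sums of eigenspaces. One of these is $U_1\oplus U_1\s$, for some maximal totally singular subspace $U_1$ of $V_1$. Any two subspaces of this form meet in even dimension, so they belong to the same family. Once more, $Z_1$ and $Z_2$ have the same type.
\end{proof}

\subsection{Completing the proofs of Theorems~\ref{thm:groups} and~\ref{thm:elements}}\label{ss:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:elements}]
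Let $x$ be totally deranged. By Propositions~\ref{prop:super} and~\ref{prop:H}, we have $T\in\E$ and $G\not\leq D$, and (H) holds. If $G$ fixed the type of $Z$, then $m=4$, and $C_X(Z)$ would be $G$-admissible by Lemma~\ref{lem:chiral}(i) applied to $\s$. So (i) holds. Lemmas~\ref{lem:uniform} and~\ref{lem:ii} give (ii), then \eqref{eq:subfield} gives (iii), and the Frattini argument gives (iv).

Conversely, assume (i)--(iv), so that (H) holds. Suppose that $x$ lies in a core-free maximal subgroup $M$. Since $MT=G$, some $g\in M$ moves the type of $Z$. If $m\geq4$, then Proposition~\ref{prop:over}, applied to $x$ and $x^g$, contradicts \eqref{eq:subfield} or (iv).

Let $m=2$. Since $G\not\leq D$, by \cite[Table~8.14]{BHR} the group $\widetilde M$ normalises a Borel subgroup, or normalises a maximal torus on whose roots $\s$ acts as a rotation, or centralises a Steinberg endomorphism $\s_1$ with $\s_1^k=\s$ for a prime $k$. The first is impossible, as $r\nmid q_0(q_0-1)$. In the second case the torus contains $Z$, so the rotation preserves the two roots of $C_X(Z)$. Then the torus is uniform, contrary to Lemma~\ref{lem:ii}.

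In the third case $\s_1$ fixes the type of $Z$, so $\s_1\in X\p^{f/k}$, and $k=2$ by Lemma~\ref{lem:iii}. If $e$ is even, then $n=2$ and $y^{-1}$ is the square of $\psi^{-e/2}\s_1\in H$, although $H$ has no element of order $4$. If $e$ is odd, then $Z$ is centralised by an element of $X\p^{j/2}$. This forces $q_0^{1/2}\equiv\pm1\pmod r$, whereas $q_0\equiv-1\pmod r$. So $x$ is totally deranged.
\end{proof}

For groups that are not almost simple, we need the following lemma. Apart from two groups, it is a theorem of Guralnick and Malle \cite{GM} and of Kantor, Lubotzky and Shalev \cite{KLS}. Tracey \cite{Tracey} checked $\Omega_8^+(2)$ by computer.

\begin{lemma}\label{lem:pair}
Every nonabelian finite simple group $T$ is invariably generated by two elements that are not conjugate in $\Aut(T)$.
\end{lemma}

\begin{proof}
If $T$ is not $\Omega_8^+(2)$ or $\POm_8^+(3)$, then by \cite[Theorem~5.1]{KLS} there are $s,t\in T$ with $\<s,t^a\>=T$ for all $a\in\Aut(T)$, and these will do. In $\POm_8^+(3)$, take elements of orders $15$ and $20$, with $n=3$ and $n=4$, whose chiral subgroups have different types. They invariably generate by Proposition~\ref{prop:over}, as $\Omega_8^+(2)$ has no element of order $20$.

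Let $T=\Omega_8^+(2)$. The classes of maximal subgroups of order divisible by $5$ form five triples, each permuted by triality \cite{ATLAS}. They are represented by $\Alt_9$, acting on its fully deleted permutation module, and by the stabilisers of a singular vector, a nonsingular vector, a minus-type $2$-space, and a decomposition into two minus-type $4$-spaces. The element $s=(1\,2\,3\,4\,5)(6\,7\,8)\in\Alt_9$ lies in a member of each of these five classes. By Proposition~\ref{prop:over}, it lies in no member of the other ten.

Let $t\in\GU_4(2)\leq T$ be the product of a scalar of order $3$ and a regular unipotent element, so $|t|=12$. Then $t^4$ fixes no nonzero vector, and the only $t$-invariant $2$-space is totally singular. So $t$ lies in no member of the five classes, and $\{s,t\}$ invariably generates $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Proposition~\ref{prop:super} gives (iii)$\implies$(ii), and (ii)$\implies$(i) is trivial. We assume that (iii) fails and construct a totally deranged element.

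\case{Case 1}{$G$ is almost simple, $T\in\E$ and $G\not\leq D$.}
Let $Q=q^{m/2}$. By Lemma~\ref{lem:chiral}, there is a chiral subgroup $Z\leq T$, of order dividing $Q+1$, whose type is moved by $G$. Let $Y=C_X(Z)$ and $x=cb$, where $c$ generates the odd part of $Z(Y)_\s$ and $b\in O^{p'}(Y_\s)$ has image of order $(Q-1)/(2,p-1)$ in $\PSL_2(Q)$. Then $x\in T$, $n=(Q-1)/(2,p-1)>2$, and $d$ is the odd part of $q^m-1$. So conditions (i)--(iii) of Theorem~\ref{thm:elements} hold. If $p$ is odd, then $4|Z|$ divides $|x|$. Condition (iv) follows, as $\Omega_8^+(2)$ has no element of order $4r$ for a prime $r\geq5$.

\case{Case 2}{$G$ is not almost simple.}
Let $N$ be a minimal normal subgroup of $G$. If $C_G(N)\neq1$, then $N$ is regular in every faithful primitive action, because it commutes with a transitive group. So its nontrivial elements are totally deranged.

Otherwise $N=T_1\times\dots\times T_k$, where $k\geq2$ and the $T_l$ are nonabelian simple. Choose $s,t\in T_1$ as in Lemma~\ref{lem:pair} and $g\in G$ with $T_1^g=T_2$. Suppose that $x=st^g$ lies in a core-free maximal subgroup $M$. Then $MN=G$, so $vg\in M$ for some $v\in N$. The elements $x$ and $x^{(vg)^{-1}}$ of $M\cap N$ project to $s$ and to a conjugate of $t$ in $T_1$. Hence $M\cap N$ projects onto $T_1$, and so onto each $T_l$.

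Thus $M\cap N$ is a direct product of full diagonal subgroups, all of the same length, and this length exceeds one because $N\not\leq M$. Since $x$ has only two nontrivial coordinates, $s$ and $t$ must be conjugate in $\Aut(T_1)$. This is a contradiction, so $x$ is totally deranged.
\end{proof}

\section{Applications and sharpness}\label{s:apps}

\subsection{Invariable generation}

\begin{proof}[Proof of Theorem~\ref{thm:invariable}]
Let $G=\<T,a\>$. A proper supplement containing $x$ also contains a $T$-conjugate of $x^a$, as observed in \cite[Lemma~4.1]{Harper}. So we may assume that $x$ is totally deranged in $G$. Let $Z$ be as in Theorem~\ref{thm:elements}. Then $Z$ and $Z^a$ have different types.

Suppose that a maximal subgroup $M$ of $T$ contains $x$ and a $T$-conjugate of $x^a$. By Proposition~\ref{prop:over} and \eqref{eq:subfield}, $T=\POm_8^+(p)$ with $p$ odd and $M=\Omega_8^+(2)$. Then $|Z|=5$ and $x\in C_M(Z)=Z\times\Alt_5$. Condition (ii)(a) now gives $n=3$, so $|x|=15$.

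Conversely, let $T=\POm_8^+(p)$ with $p$ odd, and let $|x|=15$. Then $|Z|=5$. By Lemma~\ref{lem:chiral}, the cyclic subgroups of order $15$ in $T$ with a chiral subgroup of order $5$ form one $\Aut(T)$-class. One of them lies in $\Omega_8^+(2)=W(E_8)'/\<-1\>$, as we see from $W(A_4)^2\leq W(E_8)$. So $x$ lies in a subgroup $\Omega_8^+(2)$.

There are four $T$-classes of these subgroups, permuted regularly by $\Inndiag(T)/T\cong C_2^2$ \cite{Kleidman}. The set of classes having a member that contains $x$ is invariant under the involution $c\in Z(C_X(Z))_\s$, since $c$ centralises $x$. Up to triality, $c$ is the image of an involution whose eigenspaces are $4$-spaces of minus type, so $c\notin T$. The coset $Tc$ depends only on the type of $Z$. Since triality permutes the three involutions of $\Inndiag(T)/T$ transitively, different types give different cosets. Hence $Tc\neq Tc^a$, and every orbit of $c$ on the four classes meets every orbit of $c^a$. So some subgroup $\Omega_8^+(2)$ contains $x$ and a $T$-conjugate of $x^a$.
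\end{proof}

The exception does occur. Let $p$ be odd with $p\equiv\pm2\pmod5$, and let $Ta$ be an element of order $4$ in $\Out(T)\cong\Sym_4$. It fixes none of the four classes. So an element of order $15$ whose chiral subgroup has its type moved by $a$ is totally deranged in $\<T,a\>$.

\subsection{Beyond supersoluble subgroups}\label{ss:sharp}

By theorems of Huppert \cite[VI.9]{Huppert}, a minimal non-supersoluble group is soluble and has a maximal subgroup whose index is not prime. So a class of finite groups that is closed under subgroups and quotients, and contains a non-supersoluble group, contains a primitive affine group of degree $p^h$ with $h\geq2$. The next result therefore shows that Theorem~\ref{thm:groups} fails for every such class.

\begin{proposition}
Let $B\leq\AGL_h(p)\leq\PGL_{h+1}(p)$ be a primitive affine group, where $h\geq2$. Then $B$ is totally deranged in $G=\Aut(\PSL_{h+1}(p))$.
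\end{proposition}

\begin{proof}
The only proper nonzero subspace of $\F_p^{h+1}$ stabilised by $B$ is a hyperplane $U$, and $B$ contains all transvections with axis $U$. Let $M$ be a supplement containing $B$, and let $g\in M\setminus\PGL_{h+1}(p)$. The only proper nonzero subspace stabilised by $B^g$ is a line, so $\<B,B^g\>$ is irreducible. The images of $U$ under this group therefore include $h+1$ independent hyperplanes. The transvections with these axes include all elementary matrices with respect to a suitable basis. So $\PSL_{h+1}(p)\leq M$, and $M=G$.
\end{proof}

\end{document}
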